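\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title{Spherical Orbital Varieties and Their Infinitesimal Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

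\begin{document}

\begin{abstract}
For spherical nilpotent orbits of complex classical groups, T.~Pietraho compared the infinitesimal characters produced by the Graham-Vogan construction with a list drawn from work of W.~M.~McGovern. The two sets agree for rigid orbits, and the list is exhausted for model orbits. We give a short proof, based on one trace formula and a telescoping sum, which needs no parametrization of orbital varieties. We also examine the variant of the theorem in which the construction is tested only on the dense orbit of an orbital variety. It holds for the rigid orbits of square zero and fails for every other rigid spherical orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex classical group and $\calO$ a nilpotent coadjoint orbit. The orbit method predicts that $\calO$ carries a small family of unipotent representations. W.~Graham and D.~Vogan \cite{gv} suggested looking for them among certain spaces $V(\calV,\pi)$, built from an orbital variety $\calV\subset\calO$ and an admissible orbit datum $\pi$. When it is defined, such a space lies in a degenerate principal series, and so has an infinitesimal character attached to it.

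To test this proposal, T.~Pietraho \cite{pietraho} extracted from W.~M.~McGovern's $q$-unipotent infinitesimal characters \cite{mcgovern} a finite set $IC^1(\calO)$ for each spherical orbit. Our purpose is to give a short proof of the main theorem in the introduction of \cite{pietraho}. As in the body of that paper we take $G$ simple, since all the objects involved decompose over simple factors.

\vspace{.1in}
\noindent
{\bf Theorems \ref{thm:inclusion} and \ref{thm:exhaustion}.} {\it Suppose that $G$ is a complex classical simple group of rank $n$ and that $\calO$ is a spherical nilpotent orbit. Let $X(\calO)$ be the set of infinitesimal characters attached to the spaces $V(\calV,\pi)$ with $\calV\subset\calO$.
\begin{enumerate}[(i)]
\item For rigid $\calO$, we have $X(\calO)=IC^1(\calO)$.
\item For the model orbit with $n>2$, we have $X(\calO)\supset IC^1(\calO)$.
\end{enumerate}}
\vspace{.1in}

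The argument in \cite{pietraho} labels orbital varieties by domino tableaux, chooses a point in each, computes its stabilizer by an induction with six cases, and compares the resulting weights by a further case analysis. We keep its starting point, the trace of a stabilizer on a tangent space, but evaluate this trace on very few elements. When $\calO$ consists of matrices of square zero, each simple root $\epsilon_i-\epsilon_{i+1}$ gives one linear relation between consecutive coordinates of the infinitesimal character. These relations sort the coordinates into two strings, and two more traces locate the strings.

The remaining rigid spherical orbits lie in $\mathfrak{so}_N$, and we reduce them to square-zero orbits of $\mathfrak{so}_{N+1}$. The double cover used for this is known. It is due to R.~Brylinski and B.~Kostant \cite{bk} for the minimal orbit, and appears in general in \cite[\S2.1]{fjls} and \cite{panyushev2}; we recall its proof. The free subquotients of Section \ref{sec:squarezero} are suggested by the arcs in the link patterns of A.~Melnikov and N.~Barnea \cite{melnikov,bm}, although we do not use their classification. Unipotent representations have more recently been studied through dual pairs \cite{barbasch} and deformation quantization \cite{lmm,yu}. We use neither theory, and know of no other proof of the theorem above.

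One point requires care. The construction of $V(\calV,\pi)$ calls for an isomorphism of line bundles over the whole smooth locus of $\calV$ \cite[\S2.1]{pietraho}, and the theorem above refers to this definition. The inclusion $X(\calO)\subset IC^1(\calO)$ is formulated in \cite[\S4.3.3]{pietraho}, for rigid orbits other than the model orbit, assuming only an isomorphism over the dense orbit of the stabilizer of $\calV$. We prove that version for all rigid orbits of square zero. For every other rigid spherical orbit it is \emph{false}, as Proposition \ref{prop:counter} shows, so there the full definition is needed. Our proof of (i) includes the rigid model orbits of type $D$.

Section \ref{sec:prelim} recalls the construction and fixes notation. Section \ref{sec:squarezero} opens with an example, computes the traces, and makes the reduction to square-zero orbits. Section \ref{sec:ic} proves the theorem and ends with the counterexamples.

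\section{Preliminaries}\label{sec:prelim}

We first restate the Graham-Vogan construction in terms of half-densities, and then collect the standard facts about orbits that we need. Coadjoint and adjoint orbits are identified throughout.

\subsection{The Graham-Vogan Construction}

Fix a Borel subgroup $B$ with Lie algebra $\fb=\ft\oplus\fn$. An \emph{orbital variety} $\calV$ of $\calO$ is an irreducible component of $\calO\cap\fn$. Write $\calV^0$ for its smooth locus and $Q\supset B$ for its stabilizer in $G$.

An admissible orbit datum $\pi$ at $f\in\calO$ amounts to an irreducible representation of $G_f/G_f^\circ$, and defines a flat bundle on $\calO$. Graham and Vogan attach to it a bundle on $G\times_Q\calV^0$. Along $\calV^0$, this is the flat bundle tensored with the dual of the half-density bundle. The space $V(\calV,\pi)$ is defined when this bundle is equivariantly isomorphic to the pullback of a line bundle on $G/Q$; see \cite{gv} and \cite[\S\S2.1, 3.1]{pietraho}. Write the sections of the latter as functions with $\phi(gq)=\gamma(q)\phi(g)$, for a smooth character $\gamma$ of $Q$. The requirement then becomes the case $Y=\calV^0$ of the following condition.

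\begin{definition}
Let $Y\subset\calV^0$ be open and $Q$-stable. We call $\gamma$ \emph{adapted to $Y$} if there is a nowhere vanishing smooth half-density $s$ on $Y$, possibly twisted by the flat line bundle of a character of $G_f/G_f^\circ$, such that $q\cdot s=\gamma(q)s$ for all $q\in Q$.
\end{definition}

If $Y=Q\cdot f$ and there is no twist, this says that $\gamma$ restricts on $Q_f$ to
\[
\alpha(q)=|\det(q\,|\,\fq/\fq_f)|^{-1},
\]
the determinant being the complex one. The sign of the exponent agrees with the computation in \cite[\S3.1]{pietraho}.

Let $w_\gamma$ be the complex-linear part of the differential of $\gamma$. The space $V(\calV,\pi)$ lies in the degenerate principal series defined by $\gamma$, and as in \cite{pietraho} we attach to it the infinitesimal character
\[
\chi_\gamma=w_\gamma+\rho \pmod W,
\]
without asking whether the space is non-zero. Since $\bar\gamma$ is adapted whenever $\gamma$ is, our conclusions apply equally to the antiholomorphic part of the infinitesimal character. We compute $w_\gamma$ at fixed points.

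\begin{lemma}\label{lem:fixed}
Let $B$ act on a smooth variety $Y$ with a dense orbit, and let $Z\subset Y$ be closed, $B$-stable, and either empty or of codimension at least two. Suppose that $Y\setminus Z$ carries a nowhere vanishing half-density $s$, possibly twisted as above, with $b\cdot s=\gamma(b)s$ for $b\in B$. If $t\in\fb$ fixes a point $x\in Y$, then
\[
w_\gamma(t)=-\half\tr(t\,|\,T_xY).
\]
\end{lemma}

\begin{proof}
In holomorphic coordinates near $x$, write $s=g\,|dz_1\wedge\dots\wedge dz_m|$. The twist changes $g$ only by locally constant factors, so $\theta=\partial g/g$ is a well-defined smooth $(1,0)$-form off $Z$. Let $\xi_y$ be the holomorphic vector field of $y\in\fb$. Differentiating the relation $b\cdot s=\gamma(b)s$ gives
\[
\theta(\xi_y)+\half\operatorname{div}\xi_y=-w_\gamma(y).
\]
The $\xi_y$ span the tangent spaces of the dense orbit, so $\theta$ is holomorphic there. By continuity $\bar\partial\theta=0$ off $Z$, and by Hartogs' theorem $\theta$ extends across $Z$. The identity therefore holds at $x$, where $\xi_t$ vanishes and has divergence $\tr(t\,|\,T_xY)$.
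\end{proof}

\subsection{Spherical Orbits in Classical Types}

In type $A$ only the zero orbit is rigid, and this type will reappear only in Section \ref{sec:ic}. Nothing below depends on the isogeny class of $G$. So let $G=SO(E)$ or $Sp(E)$, and put $\eps=1$ or $-1$ accordingly. Let $N=\dim E$ and $n=\lfloor N/2\rfloor$.

Choose a basis with $(e_i,e_{N+1-i})=1$ for $2i\le N+1$ and $(e_i,e_j)=0$ for $i+j\neq N+1$. Let $F_i$ be the span of $e_1,\dots,e_i$, so that $F_i^\perp=F_{N-i}$. We take $\fb$ upper triangular and $\ft$ diagonal, with coordinates $\epsilon_1,\dots,\epsilon_n$. The adjoint $y^*$ of a (strictly) upper triangular matrix $y$ is again (strictly) upper triangular, and $y-y^*\in\fg$. For vectors $v$ and $z$, we write $vz^*$ for the map $u\mapsto(u,z)v$.

By \cite{panyushev1}, the spherical orbits are those with partition
\[
[3^\eta,2^{r-2\eta},1^c],\qquad \eta\in\{0,1\},\qquad N+\eta=2r+c.
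\]
Here $r$ is the rank of an element of the orbit. In the symplectic case $\eta=0$, and in the orthogonal case $r$ is even. The dimension formula \cite[\S6.1]{cm} reads
\begin{equation}\label{eq:dim}
\dim\calO=r(N-r-\eps+\eta).
\end{equation}
By \cite[\S7.3]{cm}, a non-zero rigid spherical orbit satisfies
\begin{equation}\label{eq:rigid}
c\ge1,\qquad c\ne2\ \text{ if }\eps=1,\qquad r\ge4\ \text{ if }\eta=1.
\end{equation}

\subsection{Orbital Varieties in Classical Types}

Every orbital variety of $\calO$ has dimension $\half\dim\calO$ \cite{spaltenstein,joseph}. A spherical orbit is a finite union of $B$-orbits \cite{brion,vinberg}, so each of its orbital varieties contains a dense $B$-orbit. We need two more standard observations.

\begin{lemma}\label{lem:standard}
Let $\calV$ be an orbital variety.
\begin{enumerate}[(i)]
\item If the coordinate of a simple root $\beta$ vanishes on $\calV$, then $Q$ contains the minimal parabolic subgroup $P_\beta$. In particular, $(w_\gamma+\rho)(\beta^\vee)=1$ for every character $\gamma$ of $Q$.
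\item If $B\cdot x$ is dense in $\calV$, $y\in\fg$, and $[y,x]\in\fn$, then $y\in\fb+\fg_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\calV$ lies in the nilradical of $P_\beta$. Hence $P_\beta\cdot\calV$ is an irreducible subset of $\calO\cap\fn$ containing $\calV$, and equals $\calV$.

For (ii), equip $[\fg,x]$ with the symplectic form $([y,x],[y',x])\mapsto\tr(y[y',x])$. The orthogonal complement of $[\fb,x]$ is $[\fg,x]\cap\fn$, which contains $[\fb,x]$. As $[\fb,x]$ has half the dimension of $[\fg,x]$, the two are equal.
\end{proof}

\section{Restriction to Square-Zero Orbits}\label{sec:squarezero}

If $t\in\ft$ commutes with a point $x$ of the dense $B$-orbit, the tangent space at $x$ is $\fb/\fb_x$, and Lemma \ref{lem:fixed} becomes
\begin{equation}\label{eq:trace}
(w_\gamma+\rho)(t)=\half\tr(\ad t\,|\,\fb_x).
\end{equation}
This section supplies enough such pairs $(t,x)$. An example shows how they will be used.

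\subsection{Model Example}

Let $G=Sp(8)$, and let $x$ be a sum of non-zero root vectors for $\epsilon_1-\epsilon_2$ and $2\epsilon_4$. It has partition $[2^3,1^2]$, and its $B$-orbit, of dimension nine, is dense in an orbital variety. Let $\gamma$ be adapted and put $\lambda=w_\gamma+\rho$. Lemma \ref{lem:standard}(i) gives $\lambda_2-\lambda_3=\lambda_3-\lambda_4=1$. Formula \eqref{eq:trace}, with $t=(1,1,0,0)$ and $t=(0,0,1,0)$, gives $\lambda_1+\lambda_2=3$ and $\lambda_3=\frac32$. Thus $\lambda=(\frac12,\frac52,\frac32,\frac12)$.

These coordinates are the midpoints of the steps in the sequence
\[
\{3,1\}\to\{3,0\}\to\{2,0\}\to\{1,0\}\to\{0,0\},
\]
where each step lowers one member of a pair by one. We will find such a sequence in general. The orbital variety affects the intermediate pairs, but the first pair depends only on $\calO$, and it determines $\lambda$ up to $W$.

\subsection{Basepoints and the Trace of the Adjoint Action}\label{sec:traces}

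In this subsection $\calO$ has partition $[2^r,1^c]$ with $c\ge1$, and $\Omega$ is the dense $B$-orbit in one of its orbital varieties. A point $x\in\Omega$ makes $E$ and the $F_i$ into modules over $R=\C[X]/(X^2)$. Free $R$-modules are both projective and injective, and a module is free exactly when the kernel and image of $X$ coincide.

Say that $F_j/F_i$ \emph{splits off} if there is a decomposition of modules $E=M\oplus K$ with $F_j=F_i\oplus M$ and $F_i\subset K$. A free subquotient $F_j/F_i$ always splits off: projectivity provides $M$, and injectivity provides a complement $K/F_i$ in $E/F_i$.

\begin{lemma}\label{lem:first}
For $x\in\Omega$, there is an integer $d$ with $0\le 2d\le r$ such that $F_{2d}$ is free and $F_{2d+1}/F_{2d}$ splits off.
\end{lemma}

\begin{proof}
Since $c\ge1$, there is a largest $i$ with $F_i\cap\ker x\subset\im x$, and $i<N$. Choose $w\in F_{i+1}\cap\ker x$ outside $\im x$. Then $w\notin F_i+\im x$, for otherwise $w$ would be congruent modulo $\im x$ to an element of $F_i\cap\ker x$. So there is a vector $z$ orthogonal to $F_i+\im x$ with $(w,z)=1$, and it lies in $(\im x)^\perp=\ker x$. The decomposition $E=\C w\oplus z^\perp$ splits off $F_{i+1}/F_i$.

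Suppose that $xv\in F_i$, and put $y=vz^*-(vz^*)^*$. The matrix $[x,vz^*]=(xv)z^*$ is strictly upper triangular, so $[x,y]\in\fn$. By Lemma \ref{lem:standard}(ii) we have $y\in\fb+\fg_x$, and hence
\[
yw\in F_{i+1}+\ker x=F_i+\ker x .
\]
But $yw\in v+\C z$, so $xv\in xF_i$. This shows that $F_i\cap\ker x\subset F_i\cap\im x\subset xF_i$. Thus $F_i$ is free, and $i=2d$.

Finally, $z\notin\im x$ because $(w,z)\ne0$, and so $z\notin F_i$. As $z\in F_i^\perp$, it follows that $F_i\subset F_i^\perp$. Now $x$ has rank $d$ both on $F_i$ and on the dual module $E/F_i^\perp$, whence $2d\le r$.
\end{proof}

For $0\le i<j\le n$, let $t_{ij}\in\ft$ have coordinates $1$ in positions $i+1,\dots,j$ and $0$ elsewhere.

\begin{proposition}\label{prop:traces}
Let $x\in\Omega$ and $0\le i<j\le n$, and suppose that $F_j/F_i$ splits off. After conjugation by $B$, the point $x$ commutes with $t_{ij}$, and the trace of $\ad t_{ij}$ on $\fb_x$ is
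\begin{enumerate}[(i)]
\item $d(N-2i-2d)$, if $F_j/F_i$ is free of rank $d$;
\item $N-r-\eps-2d-1$, if $j=i+1$ and $F_i$ is free of rank $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
The projection $\Pi$ onto $M$ along $K$ is upper triangular and commutes with $x$. So $\Pi-\Pi^*$ lies in $\fb_x$, and its diagonal part is $t=t_{ij}$. Its semisimple part also lies in $\fb_x$ and is $B$-conjugate to $t$. We may therefore assume that $[t,x]=0$.

Now let $M$ and $E_0$ be the eigenspaces of $t$ in $E$ for the eigenvalues $1$ and $0$. They are submodules, with $M\cong F_j/F_i$ and $F_i\subset E_0$. The eigenspaces of $\ad t$ in $\fb$ for the eigenvalues $1$, $-1$ and $2$ are
\[
\Hom(E_0/F_i,M),\qquad \Hom(M,F_i),\qquad M^{(2)},
\]
where $M^{(2)}$ is $\Lambda^2M$ if $\eps=1$ and $S^2M$ if $\eps=-1$. The eigenvalue $-2$ does not occur. The trace on $\fb_x$ is therefore
\[
\dim\Hom_R(E_0/F_i,M)-\dim\Hom_R(M,F_i)+2\dim\ker(x\,|\,M^{(2)}).
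\]

In case (i), both $\Hom_R(A,M)$ and $\Hom_R(M,A)$ have dimension $d\dim A$ for any module $A$. Writing $M=R\otimes\C^d$ shows that $x$ has $\binom d2+\binom{d+1}2=d^2$ Jordan blocks on $M^{(2)}$. The trace is $d(N-4d-i)-di+2d^2$.

In case (ii), $M$ is a line. The module $E_0$ has $N-r-2$ Jordan blocks, and its direct summand $F_i$ has $d$ of them. The trace is $(N-r-2-d)-d+(1-\eps)$.
\end{proof}

\subsection{Passage to a Square-Zero Orbit}

Let $\calO$ be a non-zero rigid spherical orbit. If $\eta=1$, put $\hat E=E\oplus\C e_0$, with $e_0$ a unit vector orthogonal to $E$, and let $\hat G=SO(\hat E)$. The stabilizer $\hat B$ of $F_1\subset\dots\subset F_n$ is a Borel subgroup of $\hat G$ containing $B$. Let $\pr:\hat\fg\to\fg$ be the orthogonal projection. If $\eta=0$, the hats mean nothing and $\pr$ is the identity.

In both cases, let $\hat\calO\subset\hat\fg$ be the orbit with partition $[2^r,1^c]$. We have $\hat N=N+\eta$ and $\hat\rho_i=\rho_i+\eta/2$ for $i\le n$.

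\begin{proposition}\label{prop:lift}
For each orbital variety $\calV\subset\calO$ there is an orbital variety $\hat\calV\subset\hat\calO$, with dense $\hat B$-orbit $\Omega$, which has the following properties.
\begin{enumerate}[(i)]
\item The map $\pr$ takes a dense open subset of $\Omega$ onto a dense subset of $\calV$.
\item If $\gamma$ is adapted to $\calV^0$ and $t\in\ft$ commutes with $x\in\Omega$, then
\[
(w_\gamma+\hat\rho)(t)=\half\tr(\ad t\,|\,\hat\fb_x).
\]
When $\eta=0$, it suffices that $\gamma$ be adapted to the dense $Q$-orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\eta=0$ this is \eqref{eq:trace}, so let $\eta=1$. Write $x\in\hat\fg$ as a pair $(f,u)$, with $f=\pr x$ and $u=xe_0\in E$. Then $x^2=0$ if and only if
\[
f^2=uu^*,\qquad fu=0,\qquad (u,u)=0 .
\]
For $f\in\calO$, the self-adjoint map $f^2$ has rank one and $f^3=0$, so these equations have exactly two solutions $\pm u$. Conversely, in any solution with $u\neq0$, the partition of $f$ has a single part $3$ and no larger part. Passing from $f$ to $x$ turns this Jordan block, together with $e_0$, into two blocks of size $2$, and so preserves the rank. Hence $\pr$ restricts to a $G$-equivariant two-to-one map from the open set $\hat\calO\setminus\fg$ onto $\calO$. As $\calO$ is homogeneous, this is an unramified covering.

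The nilradical $\hat\fn$ consists of the pairs with $f\in\fn$ and $u\in F_n$. If $f\in\calO\cap\fn$, then $uu^*=f^2$ is strictly upper triangular, which forces $u\in F_n$. So the preimage of $\calO\cap\fn$ under the covering is $(\hat\calO\cap\hat\fn)\setminus\fg$. Some component of this set dominates $\calV$, and it is open in an orbital variety $\hat\calV$. This proves (i).

Put $Z=\Omega\cap\fg$. The orbit $\Omega$ is smooth and meets no other component of $\hat\calO\cap\hat\fn$. Therefore $\pr$ maps $\Omega\setminus Z$ into $\calV^0$ by a local isomorphism, and the half-density on $\calV^0$ pulls back to $\Omega\setminus Z$. The group $B$ has a dense orbit there, as it has one in $\calV$. The points of $Z$ lie in $\fn$ and have partition $[2^r,1^{c-1}]$, so \eqref{eq:dim} and \eqref{eq:rigid} give
\[
\dim\Omega-\dim Z\ \ge\ \half r(N-r)-\half r(N-r-1)=\half r\ \ge\ 2 .
\]
Now (ii) follows from Lemma \ref{lem:fixed}, since $T_x\Omega=\hat\fb/\hat\fb_x$.
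\end{proof}

\section{Infinitesimal Characters}\label{sec:ic}

After recording the sets $IC^1(\calO)$, we show that for a rigid orbit no other character occurs, and then that the listed characters do occur.

\subsection{The Sets $IC^1(\calO)$}

A part $p$ of a partition stands for the string $\frac{p-1}2,\frac{p-3}2,\dots,\frac{1-p}2$. The partition stands for the weight $\lambda$ for which the union of these strings is the multiset $\{\lambda_i\}$ in type $A$, $\{\pm\lambda_i\}$ in type $D$, and $\{\pm\lambda_i\}\cup\{0\}$ in types $B$ and $C$. All the weights below in type $D$ have a zero coordinate, so this determines them up to $W$.

The sets $IC^1(\calO)$ are tabulated in \cite[\S4.2.2]{pietraho}, and we take that table as their definition. For the zero orbit the set is $\{\rho\}$. For a non-zero rigid spherical orbit, put
\[
a=\half(N-r-\eps),\qquad b=\half(r+\eps-\eta).
\]
Then
\begin{equation}\label{eq:IC}
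IC^1(\calO)=
\begin{cases}
\{[2a,2b]\}&\text{if $\eps=1$ and $\eta=0$,}\\
\{[2a,2b,1]\}&\text{otherwise.}
\end{cases}
\end{equation}
The model orbit is the largest spherical orbit. In type $D_n$ with $n\ge4$ it is rigid. The remaining cases with $n>2$ are as follows, where the first line refers to $\mathfrak{sl}_N$.
\[
\begin{array}{|c|l|l|}
\hline
\text{type}&\text{model orbit}&IC^1(\calO)\\
\hline
A&[2^{N/2}]\text{ or }[2^{(N-1)/2},1]&[\lceil N/2\rceil,\lfloor N/2\rfloor]\\
B_n&[3,2^{n-1}]\text{ or }[3,2^{n-2},1^2]&[n,n,1]\\
C_n&[2^n]&[n,n,1],\ [n+1,n-1,1]\\
D_3&[3,1^3]&[3,2,1],\ [3,1^3]\\
\hline
\end{array}
\]

\subsection{Inclusion in $IC^1(\calO)$}

\begin{theorem}\label{thm:inclusion}
Let $\calV$ be an orbital variety of a rigid spherical orbit $\calO$, and let $\gamma$ be adapted to $\calV^0$. Then $\chi_\gamma\in IC^1(\calO)$. If $\calO$ has square zero, it suffices that $\gamma$ be adapted to the dense $Q$-orbit.
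\end{theorem}

\begin{proof}
For the zero orbit, $Q=G$ and $\chi_\gamma=\rho$. Otherwise put $\lambda=w_\gamma+\rho$ and
\[
\kappa=a+b=\half(N-\eta).
\]
Take $\Omega$ as in Proposition \ref{prop:lift}. We apply Section \ref{sec:traces} to $\Omega$, with $\hat N$ in place of $N$. The first $n$ coordinates of $w_\gamma+\hat\rho$ are $\lambda_i+\eta/2$.

\smallskip
\noindent\emph{Step 1: two strings.}
Let $1\le i<n$. If the $(i,i+1)$ matrix entry vanishes on $\calV$, we use Lemma \ref{lem:standard}(i). If not, this entry is non-zero for some $x\in\Omega$. Then $F_{i+1}/F_{i-1}$ is free of rank one, and we use Propositions \ref{prop:traces}(i) and \ref{prop:lift}. The two cases give, respectively,
\begin{equation}\label{eq:local}
\lambda_i-\lambda_{i+1}=1\qquad\text{or}\qquad\lambda_i+\lambda_{i+1}=\kappa-i.
\end{equation}
For $0\le i\le n$, let $S_i$ be the unordered pair of numbers with sum $\kappa-i$ which contains $\lambda_i-\half$ if $i>0$, and contains $\lambda_{i+1}+\half$ if $i<n$. By \eqref{eq:local}, the two prescriptions agree. Thus $S_i$ is obtained from $S_{i-1}$ by lowering $\lambda_i+\half$ to $\lambda_i-\half$. For any function $\varphi$, write $\varphi(S)$ for the sum of its values on the pair $S$. Then
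\begin{equation}\label{eq:telescope}
\sum_{i=1}^j\big(\varphi(\lambda_i+\half)-\varphi(\lambda_i-\half)\big)=\varphi(S_0)-\varphi(S_j).
\end{equation}

\smallskip
\noindent\emph{Step 2: the last pair.}
If $\hat N$ is even, then $\kappa=n$, so the members of $S_n$ are opposite. Suppose that $\hat N=2n+1$. We claim that
\begin{equation}\label{eq:last}
S_n=\{0,\kappa-n\}.
\end{equation}
The coordinate of the short simple root $\epsilon_n$ vanishes on $\hat\calV$, since otherwise an element would have non-zero square on the three-dimensional space $F_{n-1}^\perp/F_{n-1}$. If $\eta=0$, Lemma \ref{lem:standard}(i) gives $\lambda_n=\half$, and \eqref{eq:last} follows.

If $\eta=1$, the same lemma shows that $\hat\calV$ is stable under the element of $\hat G$ which exchanges $e_n$ and $e_{n+1}$, negates $e_0$, and fixes the other basis vectors. So $\calV$ is stable under the reflection of $E$ exchanging $e_n$ and $e_{n+1}$. This reflection normalizes $B$ and carries $\gamma$ to another adapted character, for which $\lambda_n$ is replaced by $-\lambda_n$. The choice of equation in \eqref{eq:local} depends only on $\calV$, so for $i=n-1$ the same equation holds for both characters. Hence $\lambda_n=0$. Since $\kappa-n=-\half$, we again obtain \eqref{eq:last}.

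\smallskip
\noindent\emph{Step 3: the first pair.}
Take $d$ as in Lemma \ref{lem:first}. From $2r+c=\hat N\le2n+2$ and \eqref{eq:rigid} we get $2d\le r\le n$, and $r=n$ only when $\hat N=2n+1$. We claim that
\[
S_{2d}=\{a-d,\,b-d\}.
\]
If $2d<n$, Propositions \ref{prop:traces}(ii) and \ref{prop:lift} give $\lambda_{2d+1}+\half=a-d$, which proves the claim. If $2d=n$, then $r=n$ and $\hat N=2n+1$, so $a-d=-\eta/2$ and $b-d=(1-\eta)/2$. The claim is then \eqref{eq:last}.

Since $F_{2d}$ is free, Propositions \ref{prop:traces}(i) and \ref{prop:lift} also give
\[
\lambda_1+\dots+\lambda_{2d}=d(\kappa-d).
\]
With $\varphi(s)=s^2$ and $j=2d$, equation \eqref{eq:telescope} becomes
\[
\varphi(S_0)=(a-d)^2+(b-d)^2+2d(a+b-d)=a^2+b^2 .
\]
A pair is determined by its sum and the sum of its squares. Therefore $S_0=\{a,b\}$.

\smallskip
\noindent\emph{Step 4: conclusion.}
Now let $\varphi(s)=\zeta^s-\zeta^{-s}$, with values in the group ring of $\C$, which is an integral domain. In both cases of Step 2 we have $\varphi(S_n)=\varphi(\kappa-n)$. So \eqref{eq:telescope} with $j=n$ reads
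\[
\varphi(\half)\sum_{i=1}^n\big(\zeta^{\lambda_i}+\zeta^{-\lambda_i}\big)=\varphi(a)+\varphi(b)-\varphi(\kappa-n).
\]
The quotient $\varphi(p/2)/\varphi(1/2)$ is the sum of the $\zeta^s$ over the string of $p$. Hence $\{\pm\lambda_i\}$ is the union of the strings of $2a$ and $2b$, with one zero removed in type $B$ when $\eta=0$, and one zero added in type $D$ when $\eta=1$. This is \eqref{eq:IC}.
\end{proof}

\subsection{Exhaustion of $IC^1(\calO)$}

\begin{theorem}\label{thm:exhaustion}
Let $\calO$ be a rigid spherical orbit, or a model orbit with $n>2$. Every element of $IC^1(\calO)$ equals $\chi_\gamma$ for some orbital variety $\calV\subset\calO$ and some $\gamma$ adapted to $\calV^0$, with trivial orbit datum.
\end{theorem}

\begin{proof}
The zero orbit is clear. In every other case we take $\calV=\calO\cap\fu$, where $\fu$ is the nilradical of a maximal parabolic subgroup $Q$ with Levi factor $L$. Once $\calV$ is known to be irreducible of dimension $\half\dim\calO$, it is an orbital variety with stabilizer $Q$.

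Suppose first that $\calO$ is rigid. By Theorem \ref{thm:inclusion}, it is enough to find one adapted character. In the symplectic case, let $Q$ be the stabilizer of $F=F_n$. Then $\calV$ is the set of tensors of rank $r$ in $\fu=S^2F$. It is a single orbit $Q\cdot f$ of dimension $\half r(N-r+1)$, and $Q_f$ has reductive quotient $O_r\times GL_{n-r}$, with $r<n$.

In the orthogonal case, put $m=r/2$, let $Q$ be the stabilizer of $F=F_m$, and let $E'=F^\perp/F$. An element $f\in\fu$ is a pair $(A,\omega)\in\Hom(E',F)\oplus\Lambda^2F$, with $f^2=-AA^*$ and $f^3=0$. It has rank $2m$ exactly when $A$ is onto. So $\calV$ consists of the pairs with $A$ onto and $AA^*$ of rank $\eta$. By Witt's theorem, $L$ is transitive on such maps $A$; here $SO(E')$ suffices, because $c\ge1$ provides a reflection fixing $\im A^*$ pointwise. The unipotent radical of $Q$ then changes $\omega$ arbitrarily. Thus $\calV$ is a single orbit $Q\cdot f$, of dimension
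\[
m(N-2m)-\tbinom{m+1}2+\eta m+\tbinom m2=\half\dim\calO .
\]
The reductive quotient of $Q_f$ is that of the stabilizer of $\im A^*$ in $SO(E')$. Its identity component is $GL_{m-\eta}\times SO_c$, with $m>\eta$ and $c\neq2$.

In both cases the group of algebraic characters of $Q_f$ has rank one, and $\det_F$ has infinite order in it. Hence $\alpha$ is the restriction of a real power of $|\det_F|$. This character of $Q$ is adapted to $Q\cdot f=\calV^0$.

The model orbits in the table are Richardson orbits, for $L=S(GL_{\lceil N/2\rceil}\times GL_{\lfloor N/2\rfloor})$, $GL_n$, $GL_n$ and $GL_1\times SO_4$ respectively. In each case one reads this off from the ranks of a generic element of $\fu$ and of its square. So $\calV$ is open in $\fu$. The translation-invariant half-density shows that $\gamma=|\det_\fu|^{-1}$ is adapted, and $\chi_\gamma=\rho_L$. This settles types $A$ and $B$.

In types $C$ and $D_3$, the variety $\calV$ is the complement of the zero set of a semi-invariant polynomial: the determinant on $S^2F_n$, or the quadratic form on $\C^4$. We may multiply the half-density by any real power of its modulus. In type $C$ this gives $\rho_L+(s,\dots,s)$, and in type $D_3$ it gives $(s,1,0)$, for every real $s$. The values $s=0$ and $s=\half$ yield the listed characters.
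\end{proof}

\subsection{The Dense Orbit Alone}

We finish by showing that the last sentence of Theorem \ref{thm:inclusion} extends to no other rigid spherical orbit.

\begin{proposition}\label{prop:counter}
Let $\calO$ be a rigid orbit with partition $[3,2^{2k},1^c]$. It has an orbital variety, with dense orbit $Q\cdot f$, for which the characters $\gamma$ of $Q$ restricting to $\alpha$ on $Q_f$ give infinitely many values of $\chi_\gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:rigid}, $k\ge1$ and $c\ne2$. Let $\fl=\mathfrak{gl}_{2k}\oplus\mathfrak{so}_{c+3}$ be the centralizer of $t=t_{0,2k}$, and put $f=f_1+f_2\in\fl$. Here $f_1$ sends $e_{k+i}$ to $e_i$ and kills $e_i$ for $1\le i\le k$, while
\[
f_2=e_{2k+1}w^*-we_{2k+1}^*
\]
for a unit vector $w$ in the span of $e_{2k+2},\dots,e_{N-2k-1}$. Then $f\in\calO$, and $f$ lies in the nilradical of the stabilizer $Q$ of the flag $F_k\subset F_{2k+1}$.

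The element $f$ is Richardson for $\fq\cap\fl$, so $[\fq\cap\fl,f]$ has half the dimension of $[\fl,f]$. Moreover, $\fq$ contains the positive eigenspaces of $\ad t$, and $\ad f$ has equal ranks on opposite eigenspaces. Hence $\dim Q\cdot f\ge\half\dim\calO$, and $Q\cdot f$ is dense in an orbital variety $\calV$. The stabilizer of $\calV$ is exactly $Q$. Indeed, as $y$ runs over $\calV$, the images of $y^2$ span $F_{2k+1}$, and the spaces $yF_{2k+1}$ span $F_k$.

The group $Q_f$ contains $GL_k\times SO_c$, which contains a maximal torus of $G_f$. Since $c\neq2$, it follows that $\alpha=|\det_{F_k}|^{s_0}$ on $Q_f$ for some real $s_0$. Next, $f$ maps $F_{2k+1}/F_k$ onto $F_k$, with kernel spanned by $e_{2k+1}$. The group $Q_f$ fixes this vector up to sign, because it fixes $f^2=-e_{2k+1}e_{2k+1}^*$. So the non-trivial character
\[
\delta=\det\nolimits_{F_{2k+1}/F_k}\big/\det\nolimits_{F_k}
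\]
of $Q$ takes only the values $\pm1$ on $Q_f$. Consequently $\gamma=|\det_{F_k}|^{s_0}|\delta|^s$ restricts to $\alpha$ for every real $s$, and the weights $w_\gamma+\rho$ are unbounded.
\end{proof}

The smallest instance which is not a model orbit is $[3,2^2,1^4]$ in $\mathfrak{so}_{11}$. There the extensions of $\alpha$ give the whole line of weights $(3-s,\,s+1,\,s,\,\frac32,\,\frac12)$, whereas $IC^1(\calO)$ consists of the single character $[6,4,1]$, reached at $s=\half$.

\end{document}
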